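\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Cy}{\mathcal C}
\newcommand{\Int}{\operatorname{int}}

\title[Generic convergence for nonsmooth monotone systems]
{Generic convergence to cycles for nonsmooth monotone dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We decide whether smoothness is needed in the theorem of Pol\'a\v{c}ik and
Tere\v{s}\v{c}\'ak, by which a generic trajectory of a smooth strongly
monotone map converges to a cycle. It is needed: we construct a time-periodic
scalar reaction-diffusion equation with a Lipschitz nonlinearity for which an
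open set of solutions approaches a set of positive entropy. We also show that,
for continuous strongly monotone maps, open sets of mutually asymptotic
trajectories are the only obstruction to generic convergence. Finally, the
obstruction is exceptional. For dissipative periodic reaction-diffusion
equations with Lipschitz nonlinearities, and for continuous strongly monotone
maps in finite dimension as long as the trajectories stay bounded, generic
convergence holds after almost any constant is added to the right-hand side.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The behavior of typical solutions of the problem
\begin{equation}\label{eq0}
u_t=\Delta u+f(t,x,u)\ \ \text{in }\Omega,\qquad
\partial_\nu u=0\ \ \text{on }\partial\Omega,
\end{equation}
where $f$ is $\tau$-periodic in $t$, is one of the basic topics of monotone
dynamics (see the surveys \cite{HS,Pol}). The period map of \eqref{eq0} is
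strongly monotone as soon as $f$ is Lipschitz in $u$, so one is led to ask
about typical trajectories of strongly monotone maps.

M. W. Hirsch \cite{Hir} (see also \cite{Smi}) treated the case of continuous
time. Under compactness assumptions he proved that a generic trajectory of a
strongly monotone semiflow approaches the set of equilibria. His theorem
requires no differentiability. It rests on the limit set dichotomy, which
is false for maps.

P. Tak\'a\v{c} \cite{Tak2} and E. N. Dancer and P. Hess \cite{DH2} found stable
subharmonic solutions of periodic monotone equations, so for maps equilibria
must be replaced by cycles. For maps that are merely continuous,
P. Tak\'a\v{c} \cite{Tak1} proved that generic trajectories are stable in an
appropriate sense, and he studied their limit sets and domains of attraction.
These results do not give convergence to cycles.

P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak \cite{PT} proved that the points
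converging to cycles contain an open dense set, for compact injective maps of
class $C^{1,\alpha}$ with strongly positive derivative and bounded
trajectories. We call this property \emph{generic convergence}. P. Hess and
P. Pol\'a\v{c}ik \cite{HP} bounded the periods of the stable cycles.

I. Tere\v{s}\v{c}\'ak \cite{Ter} and, by another method, Y. Wang and J. Yao
\cite{WY} lowered the smoothness to $C^1$. Y. Wang, J. Yao and Y. Zhang
\cite{WYZ} obtained a measure-theoretic version, again for $C^1$ maps. All
these proofs use the linearization along limit sets. To our knowledge it has
remained open whether generic convergence holds without smoothness, as
Hirsch's theorem does, even for equation \eqref{eq0} with a Lipschitz
function $f$.

Our purpose is to settle this question. The answer is negative, already for
\eqref{eq0} in a disc (Theorem \ref{thPDE}). It is also negative for
everywhere differentiable maps of the plane with bounded and uniformly
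positive Jacobian matrix (Theorem \ref{thPlane}), so the continuity of the
derivative cannot be dropped from the $C^1$ theorem. We then show what remains
true. The mechanism of our examples is the only possible one (Theorem
\ref{thStr}). Moreover, for every dissipative Lipschitz $f$, generic
convergence holds for the nonlinearity $f+\lambda$ for almost all
$\lambda\in\R$ (Theorems \ref{thAE} and \ref{thPar}).

The positive results combine stability with monotonicity, in the spirit of
an idea of D. Cheban and Z. Liu \cite{CL}, which goes
back to J. Jiang and X.-Q. Zhao \cite{JZ}: when motions are stable, one takes
an extremal order bound of a limit set, and monotonicity then forces the
limiting motion to recur together with the equation. In those papers uniform
stability is a hypothesis, and the bound is an infimum in the phase space.
Here neither is available. We derive the stability that we need, and we take
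an infimum along an ordered arc or along the axis of the parameter.

The remaining sections have the following content.

Section \ref{S2} fixes the terminology and records the properties of the
period map of \eqref{eq0}.

In Section \ref{S3} we describe, for a continuous strongly monotone map, the
open set on which generic convergence fails.

Section \ref{S4} contains the two counterexamples. Theorem \ref{thPDE} is the
first main result of the paper.

Section \ref{S5} concerns increasing families of continuous monotone maps. Its
Theorem \ref{thAE}, our second main result, says that a given point converges
to a cycle for almost all values of the parameter. Strong monotonicity is not
required there.

In Section \ref{S6} we apply the results of Sections \ref{S3} and \ref{S5} to
difference equations, ODEs and parabolic equations.

\section{Monotone maps: some general properties}\label{S2}

\subsection{Order and cycles}

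Let $E$ be a real Banach space and $E_+\subset E$ a closed convex cone with
nonempty interior such that $E_+\cap(-E_+)=\{0\}$. We write $x\le y$ if
$y-x\in E_+$, $x<y$ if in addition $x\ne y$, and $x\ll y$ if
$y-x\in\Int E_+$. Fix $e\gg0$. After multiplying the norm by a constant we
may assume that
\begin{equation}\label{eqe}
-\|v\|e\le v\le\|v\|e\qquad(v\in E).
\end{equation}

Let $X\subseteq E$ be open. For a map $T:X\to X$ we use the following
conditions:
\begin{enumerate}
\item[(C1)] $T$ is continuous and \emph{monotone}, i.e. $x\le y$ implies
$Tx\le Ty$.
\item[(C2)] For each compact $K\subset X$ the set $\bigcup_{n\ge0}T^n(K)$ lies
in a compact subset of $X$.
\item[(C3)] $T$ is \emph{strongly monotone}, i.e. $x<y$ implies $Tx\ll Ty$.
\end{enumerate}
By $\omega(x)$ we denote the set of limit points of the sequence $\{T^nx\}$.

\begin{definition}\rm
A point $x\in X$ \emph{converges to a cycle} if for some $k\ge1$ the limit
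$\lim_{j\to\infty}T^{jk}x$ exists in $X$. The set of such points is denoted by
$\Cy=\Cy(T)$. We say that \emph{generic convergence} holds for $T$ if
$\Int\Cy$ is dense in $X$.
\end{definition}

\begin{definition}\rm
A nonempty open set $W\subseteq X$ is a \emph{collapsing domain} if
$\|T^nx-T^ny\|\to0$ as $n\to\infty$ for all $x,y\in W$. Such a set either lies
in $\Cy$ or is disjoint from $\Cy$. In the second case we call it
\emph{aperiodic}.
\end{definition}

The next criterion is classical (see \cite{HS}).

\begin{lemma}\label{lCrit}
Assume (C1) and (C2). If $T^{n+k}x\ge T^nx$ or $T^{n+k}x\le T^nx$ for some
$n\ge0$ and $k\ge1$, then $T^{n+jk}x$ converges monotonically to a fixed point
of $T^k$ as $j\to\infty$. In particular $x\in\Cy$.
\end{lemma}

\begin{proof}
The sequence is monotone and lies in a compact subset of $X$. Any two of its
limit points $p,q$ satisfy $p\le q\le p$, so it converges. The remaining
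assertions follow from the continuity of $T$.
\end{proof}

\subsection{The period map of a parabolic equation}\label{S2.2}

Let $\Omega\subset\R^N$ be a bounded connected open set with smooth boundary.
Let $E=C(\overline\Omega)$ with the maximum norm, the pointwise order and
$e=1$. The Neumann Laplacian generates on $E$ a compact analytic semigroup
$e^{t\Delta}$ of positive contractions (see \cite{Lun,Smi}). For each $t>0$
its kernel lies between two positive constants. Consider the problem
\begin{equation}\label{eqL}
u_t=\Delta u+f(t,x,u)+\lambda\ \ \text{in }\Omega,\qquad
\partial_\nu u=0\ \ \text{on }\partial\Omega,
\end{equation}
with $\lambda\in\R$. Solutions are understood in the mild sense.

\textbf{Condition (P).} The function $f\in C(\R\times\overline\Omega\times\R)$
is $\tau$-periodic in $t$. Uniformly in $(t,x)$, it is Lipschitz in $u$ on
bounded sets and satisfies $f(t,x,u)\operatorname{sign}u\to-\infty$ as
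$|u|\to\infty$.

Let $T_\lambda$ be the period map $u(0)\mapsto u(\tau)$ of \eqref{eqL}.

\begin{lemma}\label{lPar}
Under condition (P) the map $(\lambda,u)\mapsto T_\lambda u$ is defined and
continuous on $\R\times E$. If $B\subset E$ is bounded and $J\subset\R$ is a
compact interval, then:
\begin{enumerate}
\item the set $\{T_\lambda^nu: u\in B,\ \lambda\in J,\ n\ge1\}$ is precompact;
\item there is $C\ge1$ such that, for $u\le v$ in $B$ and $\lambda\le\mu$ in
$J$,
\begin{equation}\label{eqHar}
C^{-1}m\le T_\mu v-T_\lambda u\le Cm\ \ \text{on }\overline\Omega,
\quad\text{where } m:=\int_\Omega(v-u)\,dx+\mu-\lambda .
\end{equation}
\end{enumerate}
In particular each $T_\lambda$ satisfies (C1)--(C3).
\end{lemma}

\begin{proof}
For large $R$ the ball $\|u\|\le R$ contains $B$, and the constants $R$ and
$-R$ are a supersolution and a subsolution for all $\lambda\in J$. Let $L$ be
a Lipschitz constant of $f$ for $|u|\le R$. The comparison principle is valid,
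since $f+Lu$ is nondecreasing in $u$ there and $e^{t\Delta}$ is positive.
Hence the ball is positively invariant and solutions are global. Gronwall's
inequality gives the continuity, and the compactness of the semigroup gives
the first statement.

The difference $w$ of the two solutions in the second statement is
nonnegative. It satisfies $w_t=\Delta w+h+\mu-\lambda$ with $|h|\le Lw$.
Therefore
\[
e^{-L\tau}\big(e^{\tau\Delta}w(0)+\tau(\mu-\lambda)\big)\le w(\tau)\le
e^{L\tau}\big(e^{\tau\Delta}w(0)+\tau(\mu-\lambda)\big),
\]
and \eqref{eqHar} follows from the bounds on the kernel of $e^{\tau\Delta}$.
\end{proof}

Note that $u(0)\in\Cy(T_\lambda)$ exactly when the solution $u$ is asymptotic
to a $k\tau$-periodic solution for some $k\ge1$.

\section{Structure of the set of non-convergent motions}\label{S3}

In this section $T$ satisfies (C1)--(C3). We study the open set
\[
D:=X\setminus\overline{\Int\Cy},
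\]
which is empty exactly when generic convergence holds. Fix $x\in D$ and choose
$a>0$ so that $x+se\in D$ for $|s|\le a$. Put
\[
\gamma_n(s):=T^n(x+se)\qquad(|s|\le a,\ n\ge0).
\]
The arcs $\gamma_n$ are continuous and nondecreasing, and by (C2) they all lie
in one compact set $K\subset X$.

\begin{lemma}\label{lUn}
Let $|s|\le a$. Then:
\begin{enumerate}
\item there are no $m,n$ with $\gamma_m(s)\ll\gamma_n(s)$;
\item the set $\omega(x+se)$ contains no points $p<q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality $T^my\ll T^ny$ forces $m\ne n$ and defines an open set of
points $y$. By Lemma \ref{lCrit} this set lies in $\Cy$, so it does not meet
$D$. This proves the first statement. If $p<q$ belong to $\omega(x+se)$, then
so do $Tp\ll Tq$. Approximating these two points by points of the trajectory,
we contradict the first statement.
\end{proof}

\begin{lemma}\label{lEq}
The sequence $\{\gamma_n\}$ is precompact in $C([-a,a],K)$.
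\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem it suffices to prove equicontinuity at each
point $s$. If it fails, there are $\eta>0$, $s_j\to s$ and $n_j$ with
$\|\gamma_{n_j}(s_j)-\gamma_{n_j}(s)\|\ge\eta$. Passing to a subsequence, we
may assume that $\gamma_{n_j}(s)\to p$, that $\gamma_{n_j}(s_j)\to q$, and
that all $s_j$ lie on the same side of $s$. Suppose $s_j>s$; the other case is
symmetric.

Then $p<q$, and so $Tp\ll Tq$. Choose open sets $U\ni Tp$ and $V\ni Tq$ such
that $y\ll z$ for all $y\in U$, $z\in V$. Fix $i$ with
$\gamma_{n_i+1}(s)\in U$. For large $j$ we have $\gamma_{n_i+1}(s_j)\in U$ and
$\gamma_{n_j+1}(s_j)\in V$. This contradicts Lemma \ref{lUn} at the point
$s_j$.
\end{proof}

Let $\Gamma$ be the set of limit points of $\{\gamma_n\}$ in $C([-a,a],K)$.
Its elements are continuous nondecreasing arcs, and $\beta\in\Gamma$ implies
$T\circ\beta\in\Gamma$.

\begin{lemma}\label{lConst}
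Every $\beta\in\Gamma$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\beta\in\Gamma$ is not constant. Then it takes infinitely many
values. Replacing $\beta$ by $T\circ\beta$, we find $s_1<s_2<s_3$ with
\[
\beta(-a)\ll\beta(s_1)\ll\beta(s_2)\ll\beta(s_3)\ll\beta(a).
\]
Choose $n$ and $k\ge1$ such that $\gamma_n$ and $\gamma_{n+k}$ are so close to
$\beta$ that
\begin{equation}\label{eqTrap}
\gamma_{m+k}(-a)\le\gamma_m(s)\le\gamma_{m+k}(a)\qquad(s_1\le s\le s_3)
\end{equation}
holds for $m=n$. By monotonicity it then holds for all $m\ge n$.

Step 1: we show that $T^k\beta(s)=\beta(s)$ for $s\in[s_1,s_3]$. Let $S$ be
the set of $r\in[-a,a]$ such that $\gamma_m(s)\le\gamma_{m+k}(r)$ for some
$m$, and hence for all large $m$. By \eqref{eqTrap} we have $a\in S$. Put
$\theta:=\inf S$. For $r\in S$ we obtain $\beta(s)\le T^k\beta(r)$ in the
limit, and therefore
\begin{equation}\label{eqSl}
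\beta(s)\le T^k\beta(\theta).
\end{equation}

We claim that \eqref{eqSl} is an equality. If $\theta=-a$, this follows from
the left inequality in \eqref{eqTrap}. If $\theta>-a$ and \eqref{eqSl} is not
an equality, then $T\beta(s)\ll T^{k+1}\beta(r)$ for $r=\theta$, and so for
some $r<\theta$. Taking $\gamma_m$ close to $\beta$ we get
$\gamma_{m+1}(s)\ll\gamma_{m+1+k}(r)$. Thus $r\in S$, which is impossible.

The points $\beta(\theta)$ and $\beta(s)$ are comparable. Hence so are
$\beta(s)=T^k\beta(\theta)$ and $T^k\beta(s)$. These two points belong to
$\omega(x+se)$, so they coincide by Lemma \ref{lUn}.

Step 2: we show that the open set
$O:=\{y\in X:\beta(s_1)\ll y\ll\beta(s_3)\}$ lies in $\Cy$. For $y\in O$ put
\[
\theta:=\inf\{s\in[s_1,s_3]: T^{jk}y\le\beta(s)\text{ for some }j\}.
\]
By Step 1 each limit point $p$ of $\{T^{jk}y\}$ satisfies
$\beta(s_1)\le p\le\beta(\theta)$. Suppose $p\ne\beta(\theta)$. Then
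$\theta>s_1$ and $T^kp\ll\beta(\theta)$, so $T^kp\ll\beta(r)$ for some
$r\in[s_1,\theta)$. Since $T^kp$ is also a limit point, we get
$T^{jk}y\le\beta(r)$ for some $j$. This contradicts the definition of
$\theta$. Hence $T^{jk}y\to\beta(\theta)$.

Finally, $\beta(s_2)\in O$, so $\gamma_m(s_2)\in O$ for some $m$. By Step 2
this gives $x+s_2e\in\Int\Cy$, although $x+s_2e\in D$.
\end{proof}

\begin{theorem}[The obstruction to generic convergence]\label{thStr}
Assume (C1)--(C3). Then $X\setminus\overline{\Int\Cy}$ is the union of all
aperiodic collapsing domains of $T$.
\end{theorem}

\begin{proof}
An aperiodic collapsing domain is open and disjoint from $\Cy$, so it lies in
$D$. Conversely, let $x\in D$, let $a$ be as above, and put
$W:=\{y\in X: x-ae\ll y\ll x+ae\}$. For $y\in W$ the sequence
$(T^ny,\gamma_n)$ is precompact. Each of its limit points $(p,\beta)$
satisfies $\beta(-a)\le p\le\beta(a)$, so $p=\beta(0)$ by Lemma \ref{lConst}.
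Hence $\|T^ny-T^nx\|\to0$, and $W$ is a collapsing domain containing $x$. It
does not lie in $\Cy$, because $x\notin\Int\Cy$.
\end{proof}

\begin{coro}\label{corStr}
Under (C1)--(C3) the following statements are equivalent:
\begin{enumerate}
\item generic convergence holds for $T$;
\item $\Cy$ is dense in $X$;
\item $T$ has no aperiodic collapsing domain.
\end{enumerate}
\end{coro}

\begin{remark}\rm
The work closest to this section is the study of ordered arcs and domains of
attraction by P. Tak\'a\v{c} \cite{Tak1}. The passage from instability to a
monotone trajectory in Lemma \ref{lEq}, and the sliding along an arc of fixed
points in Step 2 of Lemma \ref{lConst}, are known devices; see
\cite{DH1,PT,Tak1}.
\end{remark}

\section{Lipschitz systems: failure of generic convergence}\label{S4}

We now construct aperiodic collapsing domains. In both examples we start from
an aperiodic trajectory of a smooth system, and we make the system contracting
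in a neighborhood of this trajectory whose width decreases exponentially in
time. This is reminiscent of Denjoy's wandering intervals.

\subsection{A differentiable map of the plane}

\begin{theorem}\label{thPlane}
There exists an everywhere differentiable map $T:\R^2\to\R^2$ with the
following properties:
\begin{enumerate}
\item all entries of $DT(x)$ lie between two positive constants that do not
depend on $x$;
\item $|Tx|\le|x|/2+C$ for some constant $C$;
\item $T$ has a collapsing domain whose points have an infinite
$\omega$-limit set.
\end{enumerate}
In particular $T$ satisfies (C1)--(C3) for the cone $\R^2_+$, and $\Cy(T)$ is
not dense.
\end{theorem}

\begin{proof}
We work in the coordinates $v=(x_1+x_2)/2$, $w=(x_1-x_2)/2$, with their
Euclidean norm. The cone is $\{v\ge|w|\}$, and it is spanned by $(1,\pm1)$.

Take $g\in C^\infty(\R)$ with compact support such that $g(w)=3w$ on $[0,1/3]$
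and $g(w)=3w-2$ on $[2/3,1]$. In the spirit of S. Smale \cite{Sma}, put
\[
T_*(v,w):=\Big(\frac v2+B\arctan v,\ \frac{g(w)}{1+v^2}\Big),\qquad
B:=\max|g|+\max|g'| .
\]
At every point the vectors $(\alpha,\beta)=DT_*\cdot(1,\pm1)$ satisfy
$\alpha-|\beta|\ge1/2$. Let $M\ge1$ be a bound for $\|DT_*\|$.

Let $\sigma_i=1$ if $i\in\{0,1,4,9,\dots\}$, and $\sigma_i=0$ otherwise. Put
\[
w_n:=\sum_{i\ge0}2\sigma_{n+i}3^{-i-1},\qquad p_n:=(0,w_n).
\]
Then $T_*p_n=p_{n+1}$. The set $\Lambda$ of limit points of $\{p_n\}$ is
infinite, since it contains $(0,2\cdot3^{-i})$ for all $i\ge1$. The places of
the first two symbols $1$ in $(\sigma_{n+i})_{i\ge0}$ determine $n$, and they
are among the first $4n+2$ places. Therefore
\begin{equation}\label{eqSep}
|p_n-p|\ge3^{-4n-2}\qquad\text{for }p\in\Lambda\cup\{p_m:m\ne n\}.
\end{equation}
Hence the discs $B(p_n,r_n)$ with $r_n:=100^{-n-1}$ are pairwise disjoint and
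do not meet $\Lambda$.

Put $\kappa:=1/(100M)$. For small $b>0$ there is a smooth nondecreasing
function $\rho$ such that $\rho=\kappa$ on $[0,b]$, $\rho=1$ on
$[1/2,\infty)$, and $s\rho'(s)\le\rho(s)/(8M)$. Define
\[
\Phi(x):=p_n+\rho\big(|x-p_n|/r_n\big)(x-p_n)\quad\text{for }x\in B(p_n,r_n),
\]
and $\Phi(x):=x$ elsewhere. Let $T:=T_*\circ\Phi$.

Outside $\Lambda$ the map $\Phi$ is smooth, and $D\Phi=\rho\,(I+A)$ with
$\kappa\le\rho\le1$ and $\|A\|\le1/(8M)$. At a point of $\Lambda$ it is
differentiable with derivative $I$. Indeed, this follows from \eqref{eqSep},
because $|\Phi(x)-x|\le r_n$ on $B(p_n,r_n)$ and $3^{4n+2}r_n\to0$.
Consequently $\|DT\|\le2M$, and the vectors $(\alpha,\beta)=DT\cdot(1,\pm1)$
satisfy $\alpha-|\beta|\ge\kappa/4$. The entries of $DT$ in the original
coordinates are the numbers $(\alpha\pm\beta)/2$, so the first property holds.

The second property holds because $\Phi(x)-x$ and $T_*(v,w)-(v/2,0)$ are
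bounded. Finally, $T$ maps $B(p_n,br_n)$ into
$B(p_{n+1},M\kappa br_n)=B(p_{n+1},br_{n+1})$. Thus $B(p_0,br_0)$ is a
collapsing domain, and its points have the limit set $\Lambda$.
\end{proof}

\subsection{A scalar reaction-diffusion equation}

For equation \eqref{eq0} the preceding construction cannot be repeated
literally. We may change only the function $f(t,x,u)$, and the graphs of a
solution over different periods cross each other. A change made near one part
of the graph therefore affects the equation along the other parts. For this
reason we shall find the solution and the nonlinearity simultaneously, by a
fixed point argument.

Let $\Omega$ be the unit ball of $\R^N$, $N\ge2$, and let
$E=C(\overline\Omega)$. Let $\mu_1$ be the first positive Neumann eigenvalue of
$-\Delta$. Its eigenspace has dimension $N$ and an $L^2$-orthonormal basis of
the form $\phi_i(x)=\psi(|x|)x_i$, $i=1,\dots,N$. Write
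\[
\phi:=(\phi_1,\dots,\phi_N),\qquad Pu:=\int_\Omega u\phi\,dx\in\R^N .
\]

The first two lemmas place a horseshoe in this eigenspace. Realizing
finite-dimensional dynamics at a multiple eigenvalue is a known method; see
E. N. Dancer \cite{Dan} and P. Pol\'a\v{c}ik \cite{Pol}.

\begin{lemma}\label{lHor}
There is a polynomial $V(s,z)$ in $z\in\R^N$, with smooth $1$-periodic
coefficients, such that the period map of the equation
\begin{equation}\label{eqGrad}
z'=\nabla V(s,z)
\end{equation}
has a compact hyperbolic set $\Lambda$ on which it is conjugate to the full
shift on two symbols.
\end{lemma}

\begin{proof}
For large $A$ the H\'enon map $(z_1,z_2)\mapsto(A-z_2-z_1^2,z_1)$ has such a
set \cite{DN}. Hence so does the map $H:=R\circ S$, where
\[
S(z):=z+q(z_1)e_2,\quad q(z_1):=z_1^2-A,\quad
R(z):=(-z_2,z_1,z_3/2,\dots,z_N/2).
\]
By the structural stability of hyperbolic sets \cite[\S18.2]{KH}, the same is
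true for every map that is $C^1$-close to $H$ on a neighborhood of this set.

Let $S_\delta$ be the time-one map of the vector field
$q(z_1)(\delta e_1+e_2)$. As $\delta\to0$ it is defined on any given compact
set and tends there to $S$ in $C^1$. Fix $\delta>0$ so small that
$R\circ S_\delta$ has the required set $\Lambda$. We have
$S_\delta=M\circ G\circ M^{-1}$, where $Mz:=z+\delta^{-1}z_1e_2$ and $G$ is
the time-one map of the gradient field $\delta q(z_1)e_1$.

Every real matrix with positive determinant is a product of symmetric positive
definite matrices. Indeed, these products form a group, which is normal in
$GL_N(\R)$ by the polar decomposition. It contains the positive scalars and
is not central, so it also contains $SL_N(\R)$. A positive definite matrix
$\exp B$, with $B$ symmetric, is the time-one map of the gradient of
$\langle Bz,z\rangle/2$.

The matrices $R$, $M$, $M^{-1}$ have positive determinants. Hence
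$R\circ S_\delta$ is obtained by applying successively the time-one maps of
the gradients of finitely many polynomials $V_1,\dots,V_l$. Take smooth
functions $\beta_1,\dots,\beta_l\ge0$ of integral one, supported in
consecutive disjoint subintervals of $(0,1)$, and extend them periodically.
Then $V(s,z):=\sum_i\beta_i(s)V_i(z)$ has the required property.
\end{proof}

\begin{lemma}\label{lLift}
There is a polynomial $F(s,x,u)$ in $u$, with smooth coefficients that are
$1$-periodic in $s$, such that
\begin{equation}\label{eqLift}
P\,F(s,\cdot,z\cdot\phi)=\nabla V(s,z)\qquad(s\in\R,\ z\in\R^N).
\end{equation}
\end{lemma}

\begin{proof}
The set $\phi(\Omega)$ contains a sphere centered at the origin, so no nonzero
homogeneous polynomial vanishes on it. Thus for each $k\ge1$ the functions
$\phi^\alpha$, $|\alpha|=k$, are linearly independent. It follows that every
homogeneous polynomial of degree $k$ in $z$ can be written as
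$\int_\Omega a(x)(z\cdot\phi(x))^k\,dx$ with a smooth function $a$. Its
gradient is $P\big(ka\,(z\cdot\phi)^{k-1}\big)$. It remains to apply this to
the homogeneous parts of $V_1,\dots,V_l$.
\end{proof}

The next lemma attaches to an arbitrary function $u$ a uniformly small
periodic nonlinearity that has a prescribed negative slope near the whole
graph of $u$. Let $\tau,K,r_0>0$. Put $r(t):=r_0te^{-t}$ for $t\ge0$ and
$r(t):=0$ for $t\le0$. For $u\in C(\R_+\times\overline\Omega)$ and
$(t,x,y)\in\R\times\overline\Omega\times\R$ define
\begin{align*}
U_u(t,x)&:=\bigcup_{n\in\mathbb Z,\ t+n\tau>0}
\big\{y'\in\R:\ |y'-u(t+n\tau,x)|<r(t+n\tau)\big\},\\
g_u(t,x,y)&:=-K\operatorname{meas}\big(U_u(t,x)\cap(-\infty,y)\big).
\end{align*}

\begin{lemma}\label{lTube}
The function $g_u$ has the following properties:
\begin{enumerate}
\item it is continuous, $\tau$-periodic in $t$ and $K$-Lipschitz in $y$, and
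$|g_u|\le C_\tau Kr_0$, where $C_\tau$ depends only on $\tau$;
\item if $u_j\to u$ uniformly on compact sets, then $g_{u_j}\to g_u$
uniformly;
\item if $t>0$ and $|y-u(t,x)|\le r(t)$, then
\begin{equation}\label{eqSlope}
g_u(t,x,y)-g_u(t,x,u(t,x))=-K\,(y-u(t,x)).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The periodicity and the Lipschitz bound are clear from the definition.
Equality \eqref{eqSlope} holds because the open interval between $y$ and
$u(t,x)$ lies in $U_u(t,x)$.

The series $\sum_n2r(t+n\tau)$ majorizes the measure of $U_u(t,x)$ and
converges uniformly for $|t|\le\tau$. This gives the bound on $|g_u|$. It also
shows that, for $|t|\le\tau$, the function $g_u$ is the limit of the analogous
functions built from the intervals with $|n|\le n_0$, uniformly in $u,t,x,y$.
The measure of a finite union of intervals is a Lipschitz function of their
centers and radii, and $r$ is continuous with $r(0)=0$. The continuity of
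$g_u$ and the second statement follow.
\end{proof}

\begin{theorem}[Failure of generic convergence]\label{thPDE}
Let $\Omega$ be the unit ball of $\R^N$, $N\ge2$. There exist $\tau>0$ and a
function $f$, satisfying condition (P) and globally Lipschitz in $u$, such
that the period map $T$ of \eqref{eq0} has the following properties:
\begin{enumerate}
\item there is an open ball $W\subset C(\overline\Omega)$, with center $u_*$,
such that
\[
\|T^nv-T^nu_*\|\le e^{-n\tau}\|v-u_*\|\qquad(v\in W,\ n\ge0);
\]
\item the restriction of $T$ to $\omega(u_*)$ has the full one-sided shift on
two symbols as a factor.
\end{enumerate}
Thus $W$ is an aperiodic collapsing domain, and the common limit set of its
points has topological entropy at least $\log2$.
\end{theorem}

\begin{proof}
Step 1: we choose a reference trajectory and two solution operators. Let $V$,
$\Lambda$ and $F$ be given by Lemmas \ref{lHor} and \ref{lLift}. Split
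$\Lambda$ according to the zeroth symbol into disjoint compact sets
$\Lambda^0$ and $\Lambda^1$. Let $\sigma=(\sigma_n)_{n\ge0}$ be a sequence of
zeros and ones that contains every finite word. There is a bounded solution
$z^*$ of \eqref{eqGrad} with $z^*(n)\in\Lambda^{\sigma_n}$ for all $n\ge0$.
Put $B(s):=D^2V(s,z^*(s))$.

Since $\Lambda$ is hyperbolic, the equation $\xi'=B(s)\xi$ has an exponential
dichotomy on $\R_+$. Its Green function \cite{Cop} defines a linear operator
$\mathcal G_1$ that assigns to each bounded continuous $a:\R_+\to\R^N$ a
bounded solution of
\[
\xi'=B(s)\xi+a(s).
\]

Let $E_0:=\ker P\subset E$, and let $\bar b$ denote the mean value of $b\in E$
over $\Omega$. The semigroup $e^{t(\Delta+\mu_1)}$ decays exponentially on
$\{b\in E_0:\bar b=0\}$. So for bounded continuous $b:\R_+\to E_0$ the formula
\[
(\mathcal G_2b)(t):=\int_0^te^{(t-s)(\Delta+\mu_1)}\big(b(s)-\bar b(s)\big)\,ds
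-\int_t^\infty e^{\mu_1(t-s)}\bar b(s)\,ds
\]
gives a bounded solution of $w_t=\Delta w+\mu_1w+b$ with values in $E_0$.

Both operators have kernels that decay exponentially away from the diagonal.
Hence they are bounded in the supremum norms, and they are continuous on
uniformly bounded sets for the compact-open topology. They map such sets to
sets that are precompact in this topology. For $\mathcal G_1$ this follows
from the Arzel\`a--Ascoli theorem, and for $\mathcal G_2$ from that theorem
and the compactness of the semigroup.

Step 2: we set up a fixed point problem. Let $\eta,\varepsilon\in(0,1)$ be
numbers to be chosen below, and put $\tau:=1/\varepsilon$. Let
$R:=(\sup|z^*|+1)\max|\phi|+1$, and define
\[
f_0(t,x,y):=\mu_1y+\varepsilon F(\varepsilon t,x,y)\qquad\text{for }|y|\le R .
\]
Extend $f_0$ continuously to $|y|\ge R$ with slope $-1$ in $y$. Let $L$ be a
Lipschitz constant of $f_0$ in $y$. We use Lemma \ref{lTube} with $K:=L+1$ and
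with $r_0$ so small that
\begin{equation}\label{eqSmall}
|g_u|\le\varepsilon\eta^2\qquad\text{for every }u .
\end{equation}

Consider the closed convex subset
\[
\mathcal K:=\{(\xi,w):\ \sup|\xi|\le\eta,\ \ \sup\|w\|\le\eta^2\}
\]
of the Fr\'echet space $C(\R_+,\R^N)\times C(\R_+,E_0)$. For
$(\xi,w)\in\mathcal K$ put
\begin{align*}
u(t)&:=\big(z^*(\varepsilon t)+\xi(\varepsilon t)\big)\cdot\phi+w(t),\\
h(t)&:=\varepsilon F(\varepsilon t,\cdot,u(t))+g_u(t,\cdot,u(t)),\\
a(s)&:=\varepsilon^{-1}Ph(s/\varepsilon)-\nabla V(s,z^*(s))-B(s)\xi(s),\\
b(t)&:=h(t)-Ph(t)\cdot\phi ,
\end{align*}
and let $\Psi(\xi,w):=(\mathcal G_1a,\mathcal G_2b)$. Note that $|u|\le R$ and
$b(t)\in E_0$.

By \eqref{eqLift} and \eqref{eqSmall},
\[
\varepsilon^{-1}Ph(s/\varepsilon)=\nabla V(s,z^*(s)+\xi(s))+O(\eta^2).
\]
Taylor's formula now gives $a=O(\eta^2)$, and clearly $b=O(\varepsilon)$.
Consequently
\[
\sup|\mathcal G_1a|\le C\eta^2,\qquad \sup\|\mathcal G_2b\|\le C\varepsilon,
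\]
where $C$ does not depend on $\eta$, $\varepsilon$ or $(\xi,w)$. First choose
$\eta$ such that $C\eta\le1$ and
$2\eta<\operatorname{dist}(\Lambda^0,\Lambda^1)$. Then choose $\varepsilon$
such that $C\varepsilon\le\eta^2$. With these choices
$\Psi(\mathcal K)\subseteq\mathcal K$.

By Lemma \ref{lTube} and Step 1, the map $\Psi$ is continuous and has a
precompact image. The Schauder--Tychonoff theorem provides a fixed point
$(\xi,w)$. From now on $u$ and $h$ are the functions associated with it. For
$z:=z^*+\xi$ we have
\[
\frac{d}{dt}z(\varepsilon t)=Ph(t),\qquad
w_t=\Delta w+\mu_1w+h-Ph\cdot\phi .
\]
Since $(\Delta+\mu_1)\phi=0$, it follows that $u_t=\Delta u+\mu_1u+h$. In
other words, $u$ solves \eqref{eq0} with
\[
f:=f_0+g_u .
\]
This function satisfies (P) and is globally Lipschitz in its last variable.

Step 3: we prove the first statement. Put $u_*:=u(\tau)$, and let $W$ be the
open ball with center $u_*$ and radius $r(\tau)$. Let $\tilde u$ be a solution
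of \eqref{eq0} on $[\tau,\infty)$ with $\tilde u(\tau)\in W$, and put
$d:=\tilde u-u$. Suppose that $\|d(s)\|\le r(s)$ for $\tau\le s\le t$. By
\eqref{eqSlope}, on this interval
\[
d_s=(\Delta-K)d+f_0(s,\cdot,\tilde u)-f_0(s,\cdot,u).
\]
Hence
\[
\|d(s)\|\le e^{-K(s-\tau)}\|d(\tau)\|
+L\int_\tau^se^{-K(s-s')}\|d(s')\|\,ds'\qquad(\tau\le s\le t).
\]
Since $K=L+1$, Gronwall's inequality yields
\begin{equation}\label{eqDec}
\|d(t)\|\le e^{-(t-\tau)}\|d(\tau)\|<r_0\tau e^{-t}\le r(t).
\end{equation}
So there is no first time at which $\|d\|$ reaches $r$, and \eqref{eqDec}
holds for all $t\ge\tau$. As $f$ is $\tau$-periodic, this is the required
estimate.

Step 4: we prove the second statement. The sets
\[
Z^i:=\{v\in E:\operatorname{dist}(Pv,\Lambda^i)\le\eta\}\qquad(i=0,1)
\]
are closed and disjoint. Since $Pu(n\tau)=z^*(n)+\xi(n)$, we have
$u(n\tau)\in Z^{\sigma_n}$. The closure $Y$ of $\{u(n\tau):n\ge0\}$ is compact
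by Lemma \ref{lPar}. It is positively invariant and lies in $Z^0\cup Z^1$.

For $v\in Y$ define $\pi(v)\in\{0,1\}^{\mathbb Z_+}$ by the rule
$T^nv\in Z^{\pi(v)_n}$. The map $\pi$ is continuous, it intertwines $T$ with
the shift, and $\pi(u(0))=\sigma$. Therefore it maps
$\omega(u_*)=\omega(u(0))$ onto the $\omega$-limit set of $\sigma$. Every
finite word occurs in $\sigma$ infinitely often, so this limit set is the
whole space $\{0,1\}^{\mathbb Z_+}$.
\end{proof}

\begin{remark}\rm
Steps 1--3 and the construction of $\pi$ are valid for an arbitrary sequence
$\sigma$. If $\sigma$ is Sturmian, we obtain an open set of solutions whose
common limit set contains no periodic point of $T$ at all.
\end{remark}

\section{Monotone families: convergence to cycles for almost all
parameters}\label{S5}

Let $E$ and $X$ be as in Section \ref{S2}, and let $I\subseteq\R$ be an open
interval. We consider a family of maps $T_\lambda:X\to X$, $\lambda\in I$,
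under the following assumptions:
\begin{enumerate}
\item[(F1)] The map $(\lambda,x)\mapsto T_\lambda x$ is continuous. For all
compact sets $K\subset X$ and $J\subset I$, the set
$\{T_\lambda^nx: x\in K,\ \lambda\in J,\ n\ge0\}$ lies in a compact subset of
$X$.
\item[(F2)] There is a continuous linear functional $\ell$, nonnegative on
$E_+$, with the following property. For all compact sets $K\subset X$ and
$J\subset I$ there is $c>0$ such that
\begin{align}
T_\mu y-T_\lambda x&\ge c(\mu-\lambda)e,\label{eqF1}\\
\ell(T_\mu y-T_\lambda x)&\ge c\,\|T_\mu y-T_\lambda x\|\label{eqF2}
\end{align}
whenever $x\le y$ belong to $K$ and $\lambda\le\mu$ belong to $J$.
\end{enumerate}
Each $T_\lambda$ then satisfies (C1) and (C2), and
$T^n_\lambda x\le T^n_\mu y$ whenever $x\le y$ and $\lambda\le\mu$.

\begin{remark}\label{remFin}\rm
If $\dim E<\infty$, then \eqref{eqF2} is no restriction: any $\ell$ from the
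interior of the dual cone satisfies $\ell(v)\ge c\|v\|$ on $E_+$ for some
$c>0$.
\end{remark}

Fix $x\in X$ and a compact interval $J=[\lambda_-,\lambda_+]\subset I$. Write
$x_m(\lambda):=T_\lambda^mx$, and put
\[
K_0:=\overline{\{x_m(\lambda): m\ge0,\ \lambda\in J\}},\qquad
K:=\overline{\{T^m_\lambda y: y\in K_0,\ m\ge0,\ \lambda\in J\}} .
\]
Let $c$ be the constant of (F2) for $K$ and $J$. The function
\[
M(\lambda):=\limsup_{n\to\infty}\frac1n\sum_{m=1}^n\ell(x_m(\lambda))
\qquad(\lambda\in J)
\]
is bounded and nondecreasing. For $\nu\le\mu$ in $J$ we have, by \eqref{eqF2},
\begin{equation}\label{eqM}
\begin{split}
M(\mu)-M(\nu)&\ge\liminf_{n\to\infty}\frac1n\sum_{m=1}^n
\ell\big(x_m(\mu)-x_m(\nu)\big)\\
&\ge c\liminf_{m\to\infty}\|x_m(\mu)-x_m(\nu)\| .
\end{split}
\end{equation}

The regularity of $M$ at a point will take the place of a stability
hypothesis. Selecting good parameters as the points of differentiability of a
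monotone function is a device known from the calculus of variations
(M. Struwe \cite{Str}).

\begin{lemma}\label{lPer}
If $M$ is differentiable at $\lambda\in(\lambda_-,\lambda_+)$, then some limit
point of $\{x_m(\lambda)\}$ is a periodic point of $T_\lambda$.
\end{lemma}

\begin{proof}
Differentiability at $\lambda$ implies that
$M(\theta+)-M(\theta-)=o(\theta-\lambda)$ as $\theta\downarrow\lambda$. Choose
$\delta>0$ such that $\lambda+\delta<\lambda_+$ and
\begin{equation}\label{eqJump}
M(\theta+)-M(\theta-)<c^2(\theta-\lambda)\qquad
(\lambda<\theta\le\lambda+\delta).
\end{equation}
By compactness there are $n,k\ge1$ with
$\|x_{n+k}(\lambda)-x_n(\lambda)\|\le c\delta$. From \eqref{eqF1} and
\eqref{eqe} we get
\[
x_{n+k}(\lambda+\delta)\ge x_{n+k}(\lambda)+c\delta e\ge x_n(\lambda).
\]
Thus $\lambda+\delta$ belongs to the set
\[
S:=\{\mu\in[\lambda,\lambda_+]:\ x_{m+k}(\mu)\ge x_m(\lambda)
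\text{ for some }m\}.
\]
Put $\theta:=\inf S\le\lambda+\delta$. By monotonicity
$(\theta,\lambda_+]\subseteq S$. Applying \eqref{eqF1} repeatedly, we see that
each $\mu\in S$ satisfies
\begin{equation}\label{eqMar}
x_{m+k}(\mu)\ge x_m(\lambda)+c(\mu-\lambda)e\qquad\text{for all large }m .
\end{equation}

We claim that $\theta=\lambda$. Otherwise take
$\lambda<\nu<\theta<\mu\le\lambda_+$. If \eqref{eqMar} holds for some $m$ and
$\|x_{m+k}(\mu)-x_{m+k}(\nu)\|\le c(\theta-\lambda)$, then
\[
x_{m+k}(\nu)\ge x_{m+k}(\mu)-c(\theta-\lambda)e\ge x_m(\lambda).
\]
This is impossible, since $\nu\notin S$. Hence
$\|x_m(\mu)-x_m(\nu)\|>c(\theta-\lambda)$ for all large $m$, and \eqref{eqM}
gives $M(\mu)-M(\nu)\ge c^2(\theta-\lambda)$. Letting $\nu\uparrow\theta$ and
$\mu\downarrow\theta$, we contradict \eqref{eqJump}.

Now take $\mu_j\downarrow\lambda$ in $(\lambda,\lambda_+]$. Then $\mu_j\in S$
and $M(\mu_j)\to M(\lambda)$. By \eqref{eqM} and \eqref{eqMar} there are
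$m_j\to\infty$ such that
\[
\|x_{m_j}(\mu_j)-x_{m_j}(\lambda)\|\to0,\qquad
T_{\mu_j}^kx_{m_j}(\mu_j)\ge x_{m_j}(\lambda).
\]
Along a subsequence $x_{m_j}(\lambda)$ tends to a point $p$, and
$T_\lambda^kp\ge p$. By Lemma \ref{lCrit} the sequence $\{T_\lambda^{jk}p\}$
converges to a fixed point of $T_\lambda^k$. The set of limit points of
$\{x_m(\lambda)\}$ is closed, positively invariant and contains $p$, so it
contains this fixed point.
\end{proof}

\begin{lemma}\label{lConv}
Let $M$ be continuous at $\lambda\in(\lambda_-,\lambda_+)$. If some limit
point of $\{x_m(\lambda)\}$ is a periodic point of $T_\lambda$, then
$x\in\Cy(T_\lambda)$.
\end{lemma}

\begin{proof}
Let $q=T^k_\lambda q$ be such a point. Choose $r$ so that $q$ is a limit point
of $\{x_{r+jk}(\lambda)\}_{j\ge0}$. Let $\nu<\lambda<\mu$ belong to $J$. By
\eqref{eqF1},
\[
T^k_\nu q\le q-c(\lambda-\nu)e,\qquad T^k_\mu q\ge q+c(\mu-\lambda)e .
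\]
By Lemma \ref{lCrit}, the sequence $T_\nu^{jk}q$ decreases to a fixed point
$q_\nu$ of $T_\nu^k$, and $T_\mu^{jk}q$ increases to a fixed point $q_\mu$ of
$T_\mu^k$.

Choose $m\ge1$ with $m\equiv r\pmod k$ and
$\|x_m(\lambda)-q\|\le c\min\{\lambda-\nu,\mu-\lambda\}$. Then
\[
q_\nu\le x_m(\lambda)\le q_\mu,\qquad x_m(\nu)\le q\le x_m(\mu).
\]
By monotonicity, for all $j\ge0$,
\begin{gather}
q_\nu\le x_{m+jk}(\lambda)\le q_\mu,\label{eqIn}\\
x_{m+jk}(\mu)-x_{m+jk}(\nu)\ge T_\mu^{jk}q-T_\nu^{jk}q .\label{eqOut}
\end{gather}
All terms of the sum in \eqref{eqM} are nonnegative, so \eqref{eqOut} gives
\[
M(\mu)-M(\nu)\ge\frac1k\,\ell(q_\mu-q_\nu)\ge\frac ck\,\|q_\mu-q_\nu\| .
\]
In the last step we applied \eqref{eqF2} to the points
$T_\nu^{k-1}q_\nu\le T_\mu^{k-1}q_\mu$ of $K$. The number $k$ does not depend
on $\nu$ and $\mu$. Hence $\|q_\mu-q_\nu\|\to0$ as $\nu\uparrow\lambda$ and
$\mu\downarrow\lambda$.

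By \eqref{eqIn}, each limit point $q'$ of $\{x_{r+jk}(\lambda)\}$ satisfies
$\pm(q'-q)\le q_\mu-q_\nu$. It follows that $q'=q$, and so
$x_{r+jk}(\lambda)\to q$.
\end{proof}

\begin{theorem}[Convergence for almost all parameters]\label{thAE}
Assume (F1) and (F2). Then:
\begin{enumerate}
\item for each $x\in X$ we have $x\in\Cy(T_\lambda)$ for almost all
$\lambda\in I$;
\item if $E$ is separable and $\mathfrak m$ is a $\sigma$-finite Borel measure
on $X$, then $\mathfrak m(X\setminus\Cy(T_\lambda))=0$ for almost all
$\lambda\in I$;
\item if $E$ is separable and every $T_\lambda$ is strongly monotone, then
generic convergence holds for $T_\lambda$ for almost all $\lambda\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lebesgue's theorem the monotone function $M$ is differentiable almost
everywhere in $J$. At each interior point of differentiability Lemmas
\ref{lPer} and \ref{lConv} apply. The interval $I$ is a countable union of
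compact intervals $J$.

(ii) By (F1), the inclusion $x\in\Cy(T_\lambda)$ means that
$\{T_\lambda^{jk}x\}_{j\ge0}$ is a Cauchy sequence for some $k$. This defines
a Borel subset of $I\times X$, so the statement follows from (i) and Fubini's
theorem.

(iii) Apply (i) to the points of a countable dense subset of $X$. For almost
all $\lambda$ the set $\Cy(T_\lambda)$ contains all these points, and
Corollary \ref{corStr} yields generic convergence.
\end{proof}

\section{Applications}\label{S6}

\subsection{Difference equations}

Let $\R^n$ be ordered by any cone as in Section \ref{S2}, let $e\gg0$, and
consider
\begin{equation}\label{eqDiff}
u_{m+1}=T(u_m)+\lambda e .
\end{equation}

\begin{theorem}\label{thDiff}
Let $T:\R^n\to\R^n$ be continuous and monotone. Suppose that for each
$\lambda$ in an open interval $I$ all solutions of \eqref{eqDiff} are bounded
for $m\ge0$. Then for almost all $\lambda\in I$:
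\begin{enumerate}
\item Lebesgue almost every initial point converges to a cycle;
\item if $T$ is strongly monotone, these points contain an open dense subset
of $\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $T_\lambda:=T+\lambda e$. If $-Re\le x\le Re$ and
$\lambda_-\le\lambda\le\lambda_+$, then
$T^m_{\lambda_-}(-Re)\le T_\lambda^mx\le T^m_{\lambda_+}(Re)$. Order intervals
in $\R^n$ are bounded, so (F1) holds. Condition (F2) follows from Remark
\ref{remFin}, and Theorem \ref{thAE} applies.
\end{proof}

\subsection{Ordinary differential equations}

Let $\R^n$ be ordered by $\R^n_+$, let $e=(1,\dots,1)$, and consider
\begin{equation}\label{eqODE}
u'=f(t,u)+\lambda e .
\end{equation}

\textbf{Condition (A).} The function $f\in C(\R\times\R^n,\R^n)$ is
$\tau$-periodic in $t$ and locally Lipschitz in $u$. It is also
quasi-monotone, i.e. $f_i(t,u)\le f_i(t,v)$ whenever $u\le v$ and $u_i=v_i$.

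No irreducibility is assumed in the next statement.

\begin{theorem}\label{thODE}
Assume (A). Suppose that for each $\lambda$ in an open interval $I$ all
solutions of \eqref{eqODE} are defined and bounded on $\R_+$. Then for almost
all $\lambda\in I$ the following holds: for almost all $u(0)\in\R^n$, the
solution $u$ is asymptotic to a $k\tau$-periodic solution for some $k\ge1$.
\end{theorem}

\begin{proof}
By the comparison theorem for quasi-monotone systems \cite{Smi}, solutions
depend monotonically on $(\lambda,u(0))$. Hence the period maps satisfy (F1),
as in the proof of Theorem \ref{thDiff}.

Let $w\ge0$ be the difference of two solutions with ordered initial values in
a compact set and with parameters $\lambda\le\mu$ in a compact interval.
Condition (A) gives $w_i'\ge-Lw_i+\mu-\lambda$, where $L$ depends only on
these compact sets. So $w(\tau)\ge\tau e^{-L\tau}(\mu-\lambda)e$. Together
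with Remark \ref{remFin} this proves (F2), and Theorem \ref{thAE} applies.
\end{proof}

\subsection{Parabolic equations}

We return to problem \eqref{eqL} on an arbitrary domain as in Section
\ref{S2.2}.

\begin{theorem}\label{thPar}
Assume (P). Then for almost all $\lambda\in\R$ there is an open dense subset
of $C(\overline\Omega)$ such that every solution of \eqref{eqL} starting in it
is asymptotic to a $k\tau$-periodic solution for some $k\ge1$.
\end{theorem}

\begin{proof}
By Lemma \ref{lPar} the period maps are strongly monotone and satisfy (F1).
Estimate \eqref{eqHar} gives (F2) with $\ell(v):=\int_\Omega v\,dx$. Since
$C(\overline\Omega)$ is separable, the third statement of Theorem \ref{thAE}
applies.
\end{proof}

\begin{remark}\rm
The words ``almost all'' cannot be replaced by ``all'' in Theorems
\ref{thDiff} and \ref{thPar}. For the systems of Theorems \ref{thPlane} and
\ref{thPDE} the value $\lambda=0$ is exceptional.
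\end{remark}

\begin{thebibliography}{99}

\bibitem{CL}
D. Cheban and Z. Liu, Poisson stable motions of monotone nonautonomous
dynamical systems, arXiv:1711.09316 (2017).

\bibitem{Cop}
W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math.
629, Springer, 1978.

\bibitem{Dan}
E. N. Dancer, On the existence of two-dimensional invariant tori for scalar
parabolic equations with time periodic coefficients, \emph{Ann. Scuola Norm.
Sup. Pisa Cl. Sci. (4)} \textbf{18} (1991), 455--471.

\bibitem{DH1}
E. N. Dancer and P. Hess, Stability of fixed points for order-preserving
discrete-time dynamical systems, \emph{J. Reine Angew. Math.} \textbf{419}
(1991), 125--139.

\bibitem{DH2}
E. N. Dancer and P. Hess, Stable subharmonic solutions in periodic
reaction-diffusion equations, \emph{J. Differential Equations} \textbf{108}
(1994), 190--200.

\bibitem{DN}
R. Devaney and Z. Nitecki, Shift automorphisms in the H\'enon mapping,
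\emph{Comm. Math. Phys.} \textbf{67} (1979), 137--146.

\bibitem{HP}
P. Hess and P. Pol\'a\v{c}ik, Boundedness of prime periods of stable cycles
and convergence to fixed points in discrete monotone dynamical systems,
\emph{SIAM J. Math. Anal.} \textbf{24} (1993), 1312--1330.

\bibitem{Hir}
M. W. Hirsch, Stability and convergence in strongly monotone dynamical
systems, \emph{J. Reine Angew. Math.} \textbf{383} (1988), 1--53.

\bibitem{HS}
M. W. Hirsch and H. Smith, Monotone maps: a review, \emph{J. Difference Equ.
Appl.} \textbf{11} (2005), 379--398.

\bibitem{JZ}
J. Jiang and X.-Q. Zhao, Convergence in monotone and uniformly stable
skew-product semiflows with applications, \emph{J. Reine Angew. Math.}
\textbf{589} (2005), 21--55.

\bibitem{KH}
A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of
Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Lun}
A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic
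Problems}, Birkh\"auser, 1995.

\bibitem{Pol}
P. Pol\'a\v{c}ik, Parabolic equations: asymptotic behavior and dynamics on
invariant manifolds, in: \emph{Handbook of Dynamical Systems}, Vol. 2,
North-Holland, 2002, 835--883.

\bibitem{PT}
P. Pol\'a\v{c}ik and I. Tere\v{s}\v{c}\'ak, Convergence to cycles as a typical
asymptotic behavior in smooth strongly monotone discrete-time dynamical
systems, \emph{Arch. Rational Mech. Anal.} \textbf{116} (1992), 339--360.

\bibitem{Sma}
S. Smale, On the differential equations of species in competition,
\emph{J. Math. Biol.} \textbf{3} (1976), 5--7.

\bibitem{Smi}
H. L. Smith, \emph{Monotone Dynamical Systems}, Math. Surveys Monogr. 41,
Amer. Math. Soc., 1995.

\bibitem{Str}
M. Struwe, The existence of surfaces of constant mean curvature with free
boundaries, \emph{Acta Math.} \textbf{160} (1988), 19--64.

\bibitem{Tak1}
P. Tak\'a\v{c}, Domains of attraction of generic $\omega$-limit sets for
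strongly monotone discrete-time semigroups, \emph{J. Reine Angew. Math.}
\textbf{423} (1992), 101--173.

\bibitem{Tak2}
P. Tak\'a\v{c}, Linearly stable subharmonic orbits in strongly monotone
time-periodic dynamical systems, \emph{Proc. Amer. Math. Soc.} \textbf{115}
(1992), 691--698.

\bibitem{Ter}
I. Tere\v{s}\v{c}\'ak, Dynamics of $C^1$ smooth strongly monotone
discrete-time dynamical systems, preprint, Comenius University, Bratislava,
1994.

\bibitem{WY}
Y. Wang and J. Yao, Dynamics alternatives and generic convergence for
$C^1$-smooth strongly monotone discrete dynamical systems,
\emph{J. Differential Equations} \textbf{269} (2020), 9804--9818.

\bibitem{WYZ}
Y. Wang, J. Yao and Y. Zhang, Prevalent behavior of smooth strongly monotone
discrete-time dynamical systems, arXiv preprint (2021).

\end{thebibliography}

\end{document}
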